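\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\row}{\mathrm{r}}
\newcommand{\col}{\mathrm{c}}

\title{On Solving Bounded-Width Linear Programs\\ in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the work space needed to approximately solve a linear program whose variables lie in a box and whose constraints have bounded $\ell_1$-norm, or equivalently a box-simplex game. For an input of length $N$ and a fixed accuracy, evaluating the known first-order methods by recomputation takes order $\log^2 N$ bits. We give a deterministic algorithm that finds primal and dual solutions with duality gap at most $\eps$ in $O(\eps^{-2}\log(1/\eps)\log N)$ bits. For every fixed $\eps$ the problem is therefore solvable in logarithmic space, with no assumption on signs or sparsity. The algorithm represents multiplicative weights by a branching population of particles. First, we show that constant-degree expanders can be maintained on the particles of every row and every column while the population branches unevenly. Second, we show that a one-bit feedback rule, which re-estimates each past round with a precision that grows with its age, keeps the sampling errors from accumulating. As consequences, $\ell_\infty$ regression over a box, $\ell_1$ regression over a simplex, optimal transport and fixed-support Wasserstein barycenters can all be solved to any fixed additive accuracy in deterministic logarithmic space.
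\end{abstract}

\section{Introduction}
Linear programming (LP) is a standard example of a problem that can be solved in polynomial time but apparently not in small space. It is $\mathsf{P}$-complete \citep{DLR79}, and so is its approximation when no normalization is imposed \citep{Serna91,Megiddo92}. \citet{KRR16} asked which approximations a small-space algorithm can achieve, and showed that multiplicative approximation remains hard even when the polyhedron is fixed in advance. These results leave room for the regime in which first-order methods operate: the variables lie in a box, every constraint has bounded $\ell_1$-norm, and a small additive violation is allowed. We refer to such programs as having \emph{bounded width}. Their primal-dual form is known as a \emph{box-simplex game}, and it underlies fast algorithms for maximum flow \citep{Sherman17}, optimal transport \citep{JST19} and Wasserstein barycenters \citep{DT21}.

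In this regime the number of iterations is small. With $m$ constraints, the multiplicative weights method reaches accuracy $\eps$ in $O(\eps^{-2}\log m)$ rounds \citep{PST95,FS99,AHK12}. Area convexity reduces the count to $O(\eps^{-1}\log m)$ matrix-vector products \citep{Sherman17,JT23}, and related methods treat packing and covering programs \citep{LN93,Young01,BSW19}. Low-memory versions of these methods store a vector with one entry for each variable on one side of the game \citep{AJJST22,BL25}. To use less memory than that, one recomputes each entry of an iterate whenever it is needed. Every matrix-vector product then keeps an index on the recursion stack, so an input of length $N$ takes order $\eps^{-1}\log m\log N$ bits. We know of no published bound below $O(\log^2N)$ for fixed $\eps$.

For several problems about random walks, the second logarithm has been removed or nearly removed. \citet{Reingold08} placed undirected connectivity in deterministic logarithmic space ($\mathsf L$), using the graph products of \citet{RVW02}. Laplacian systems and walks on Eulerian graphs can be handled in nearly logarithmic space \citep{MRSV17,AKMPSV20}, and \citet{Yang26} extends this to well-conditioned directed graphs. A recent preprint proves $\mathsf L=\mathsf{BPL}$ \citep{OpenAI26}. These results concern the powers of one given transition matrix. In an LP solver, the distribution to be sampled in each round depends nonlinearly on all earlier rounds, and a randomized simulation that recomputes those rounds has to reread its random bits. We do not know how to deduce a logarithmic-space solver from $\mathsf L=\mathsf{BPL}$, and we do not use that result.

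\paragraph{Contributions.} We show that bounded-width linear programming at any fixed accuracy needs only logarithmic space. The work has three parts.
\begin{enumerate}
\item We represent the weight of a constraint by a number of particles, and maintain constant-degree expanders on the particles of each row and each column as the weights change. These expanders can be traversed in place.
\item We design a multiplicative weights method in which every particle decides its own number of children from local samples. It deterministically solves any box-simplex game to accuracy $\eps$ in space $O(\eps^{-2}\log(1/\eps)\log N)$ (Theorem~\ref{thm:main}). The main difficulty is that a constraint of tiny weight may be misjudged by all of its particles, although the output must satisfy every constraint.
\item We derive logarithmic-space algorithms for LP, regression, optimal transport and barycenters at any fixed additive accuracy (Section~\ref{sec:applications}).
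\end{enumerate}
Several ingredients are borrowed. Alternating graph powers with a replacement product, and evaluating the result in a shared register, is due to \citet{RVW02} and \citet{Reingold08}; we adapt it to uneven branching. The feedback rule is a form of sigma-delta modulation \citep[see][]{DD03}. Spending more samples on older rounds has a parallel in the local computation algorithms of \citet{KMNT20} and \citet{Ghaffari22}. Our result concerns space only. The constants are very large, and the running time is a polynomial whose degree depends on $\eps$.

\paragraph{Organization.} Section~\ref{sec:setup} states the problem and reduces it to a signed multigraph. Section~\ref{sec:branching} constructs the populations and their expanders. Section~\ref{sec:algorithm} presents the algorithm and bounds its duality gap and work space. Section~\ref{sec:applications} gives the applications, and Section~\ref{sec:conclusion} lists open questions.

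\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, and $\Delta^m$ is the probability simplex in $\R^m$. We set $\sgn(u)=1$ for $u\ge0$ and $\sgn(u)=-1$ for $u<0$. For a function $f$ on a finite set and a subset $B$, we write $\|f\|_B^2=\sum_{\omega\in B}f(\omega)^2$, and we omit the subscript when the set is clear. For distributions $\mu$ and $\nu$ we write $\|\mu-\nu\|_1=\sum_\omega|\mu(\omega)-\nu(\omega)|$. The constants in $O(\cdot)$ are absolute.

\section{Problem Setup}\label{sec:setup}
This section defines the problem and the machine model, discretizes the constraint matrix, and fixes the notion of expansion that we use.

\subsection{Box-simplex representation}
Let $A\in\R^{m\times n}$ and $b\in\R^m$ satisfy $\sum_j|A_{ij}|\le1$ and $|b_i|\le1$ for all $i\in[m]$. The associated box-simplex game is
\begin{equation}\label{eq:game}
\min_{x\in[-1,1]^n}\ \max_{y\in\Delta^m}\ y^\top(Ax-b).
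\end{equation}
Its value is at most zero exactly when $Ax\le b$ has a solution in the box. An additional term $c^\top x$ with $\|c\|_1\le1$ can be absorbed by adding $c^\top$ to every row and halving the data. The dual objective is
\[
\psi(y):=\min_{x\in[-1,1]^n}y^\top(Ax-b)=-\|A^\top y\|_1-b^\top y .
\]
\begin{definition}
A pair $(x,y)\in[-1,1]^n\times\Delta^m$ is an $\eps$-approximate saddle point if
\[
\gap(x,y):=\max_{i\in[m]}(Ax-b)_i-\psi(y)\le\eps .
\]
\end{definition}
Our machine has a read-only input tape, a write-only output tape and a work tape, and only the work tape is counted. The entries are listed in binary fixed-point notation, and $N\ge mn$ is the length of the input. By duplicating a row and adding zero columns, we may assume that $m\ge2$ and that $n$ is a power of two.

\subsection{Discretization and the edge form}
Fix $Q=4^q$ with an integer $q\ge1$, and let $d=nQ$. We give each row $d$ edges, so the edge set is $E=[m]\times[d]$. Row $i$ sends $\lfloor d|A_{ij}|\rfloor$ of its edges to column $j$, with sign $\sgn(A_{ij})$. Its remaining edges go to column $1$ with sign $0$. We denote the row, column and sign of an edge $e$ by $i(e)$, $j(e)$ and $\sigma(e)$. They can be computed in space $O(\log(NQ))$ by scanning one row. Define
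\begin{equation}\label{eq:edge}
\widetilde A_{ij}=\frac1d\sum_{e:\ i(e)=i,\ j(e)=j}\sigma(e),
\end{equation}
and let $\widetilde b_i$ be $b_i$ rounded toward zero to a multiple of $1/Q$.

\begin{lemma}\label{lem:discretize}
Replacing $(A,b)$ by $(\widetilde A,\widetilde b)$ changes $\gap(x,y)$ by at most $4/Q$.
\end{lemma}
\begin{proof}
Each row changes by at most $n/d=1/Q$ in $\ell_1$-norm, and each $b_i$ changes by at most $1/Q$. Hence the payoff in Eq.~\eqref{eq:game} changes by at most $2/Q$ at every point, and so does each of the two terms of the gap.
\end{proof}
From here until the proof of Theorem~\ref{thm:main}, we assume that $(A,b)=(\widetilde A,\widetilde b)$. The set $E$ has two partitions, one by rows and one by columns. We call their nonempty parts \emph{classes}.

\subsection{Mixers and their properties}
Let $D=32$. Split the label set $[D]$ into $16$ pairs, and write $a^*$ for the partner of $a$.
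\begin{definition}
Let $P$ be a finite set partitioned into classes. A \emph{mixer} is a list $\tau_1,\dots,\tau_D$ of permutations of $P$ that preserve each class, satisfy $\tau_{a^*}=\tau_a^{-1}$, and include the identity at least $D/2$ times. Its averaging operator is $Gf=\frac1D\sum_af\circ\tau_a$. The mixer has \emph{spectral gap} $\gamma\in(0,1]$ if, for every class $C$ and every $f:C\to\R$ with mean $\bar f$,
\[
\langle f,(I-G)f\rangle=\frac1{2D}\sum_{a\in[D]}\|f-f\circ\tau_a\|^2\ \ge\ \gamma\|f-\bar f\|^2 .
\]
\end{definition}
The operator $G$ is symmetric and positive semidefinite. On the mean-zero functions of a class, its eigenvalues therefore lie in $[0,1-\gamma]$.

We use the Margulis--Gabber--Galil expander \citep{GG81}, in the form given by \citet[Theorem~8.2]{HLW06}. For every $M$, the eight permutations of $\mathbb Z_M^2$ that send $(u,v)$ to
\[
(u\pm2v,\,v),\qquad(u\pm(2v+1),\,v),\qquad(u,\,v\pm2u),\qquad(u,\,v\pm(2u+1))
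\]
define a graph whose normalized second eigenvalue is at most $5\sqrt2/8<9/10$. Thus every $f:\mathbb Z_M^2\to\R$ satisfies
\begin{equation}\label{eq:mgg}
\frac1{16}\sum_{\tau}\|f-f\circ\tau\|^2\ge\frac1{10}\|f-\bar f\|^2,
\end{equation}
where $\tau$ ranges over the eight permutations.

\section{Branching Populations}\label{sec:branching}
We represent weights on $E$ by a set of particles, each attached to an edge. A weighted average over a row or a column then becomes a uniform average over the particles of that class, and it can be estimated by short walks on an expander. This section shows how to keep such expanders available while the numbers of particles change.

\subsection{Algorithmic procedure}
Let $k=2800$, and define the sets of \emph{ordinary} and \emph{extra digits} by
\[
H=[D]^k\times[Q],\qquad H^+=[D]^k\times\{0\}.
\]
Since $|H|$ is a power of four, we can identify $H$ with $\mathbb Z_M^2$ for $M=\sqrt{|H|}$ by splitting binary representations in half. Given a set $P$ and a subset $S\subseteq P$, a \emph{branching step} produces
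\[
P'=(P\times H)\cup(S\times H^+).
\]
We call $(\omega,h,c)\in P'$ a child of $\omega$ and place it in the class of $\omega$. A particle has $(1+1/Q)|H|$ children if it lies in $S$, and $|H|$ children otherwise. A mixer $(\tau_a)$ on $P$ induces a mixer on $P'$ that consists of the following permutations.
\begin{enumerate}
\item The eight permutations of Eq.~\eqref{eq:mgg} act on the digit $(h,c)$ if it is ordinary. They fix the particles with an extra digit.
\item The involution $\pi$ exchanges $(\omega,h,0)$ and $(\omega,h,1)$ for all $\omega\in S$ and $h\in[D]^k$. It fixes all other particles.
\item The involution $\rho$ fixes the particles with an extra digit. For $c\in[Q]$ it is given by
\[
\rho\big(\omega,(h_1,\dots,h_k),c\big)=\big(\tau_{h_k}\cdots\tau_{h_1}\omega,\ (h_k^*,\dots,h_1^*),\ c\big).
\]
\end{enumerate}
The map $\rho$ is well defined because every particle has all the ordinary children. Each of $\pi$ and $\rho$ takes one pair of labels, and the remaining $20$ labels are the identity.

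The populations are indexed by $t\ge-W$, where $W=\lceil\log_2(32|E|^2)\rceil$. We start from $P_{-W}=E$ with one mixer for the row partition and one for the column partition. Each consists of the cyclic shift of every class in lexicographic order, its inverse, and $30$ copies of the identity. The set $P_{t+1}$ and its two mixers are obtained from those of $P_t$ by a branching step with a set $S_t\subseteq P_t$. For $t<0$ we take $S_t=\emptyset$, so $P_0$ has equally many particles on every edge. The sets $S_t$ for $t\ge0$ are arbitrary in this section.

A particle $\omega\in P_t$ is an edge followed by $t+W$ digits. It inherits $i(\omega)$, $j(\omega)$ and $\sigma(\omega)$ from that edge, and its ancestor in $P_s$ is a prefix, denoted by $\omega_s$. We write $P_t(C)$ for the particles in a class $C$, and $G_t^\row$ and $G_t^\col$ for the row and column averaging operators. The uniform distributions on $P_t$ and $P_t(C)$ are $\mu_t$ and $\mu_t^C$.

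\subsection{Technical lemmas}
The first lemma shows that a branching step improves a small spectral gap and preserves a constant one, however $S$ is chosen.
\begin{lemma}\label{lem:gap}
If a mixer on $P$ has spectral gap $\gamma$, then the induced mixer on $P'$ has spectral gap $\min\{2\gamma,1/1400\}$.
\end{lemma}
\begin{proof}
Fix a class $C$ of $P$. Let $C'$ be the set of its children and let $B=C\times H\subseteq C'$. For $f:C'\to\R$, set $\mathcal E=\langle f,(I-G')f\rangle$, where $G'$ is the new averaging operator. Let $u(\omega)$ be the mean of $f(\omega,\cdot)$ over $H$. We also regard $u$ as a function on $B$, and we let $\bar u$ be its mean.

The quantity $64\,\mathcal E$ is the sum of $\|f-f\circ\tau\|^2$ over the new permutations $\tau$. Keeping one type of permutation at a time, and using Eq.~\eqref{eq:mgg} for the first type, we obtain
\[
\|f-u\|_B^2\le40\,\mathcal E,\qquad\|f-f\circ\pi\|^2\le32\,\mathcal E,\qquad\|f-f\circ\rho\|^2\le32\,\mathcal E .
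\]
Since $\rho$ permutes $B$, the triangle inequality gives
\[
\|u-u\circ\rho\|_B^2\le\big(\|f-f\circ\rho\|_B+2\|f-u\|_B\big)^2\le340\,\mathcal E .
\]
On the other hand, $\rho$ performs a $k$-step walk on the parent. With $\gamma_k=1-(1-\gamma)^k$, we therefore have
\[
\|u-u\circ\rho\|_B^2=2|H|\,\langle u,(I-G^k)u\rangle_C\ge2\gamma_k\|u-\bar u\|_B^2 .
\]
The functions $f-u$ and $u-\bar u$ are orthogonal on $B$, so $\|f-\bar u\|_B^2\le40\,\mathcal E+170\,\mathcal E/\gamma_k\le210\,\mathcal E/\gamma_k$. The map $\pi$ sends $C'\setminus B$ injectively into $B$, and hence
\[
\|f-\bar u\|_{C'\setminus B}^2\le2\|f-f\circ\pi\|^2+2\|f-\bar u\|_B^2\le484\,\mathcal E/\gamma_k .
\]
It follows that $\|f-\bar f\|^2\le\|f-\bar u\|^2\le700\,\mathcal E/\gamma_k$. Finally, $\gamma_k\ge1-e^{-k\gamma}\ge\frac12\min\{k\gamma,1\}$, so $\gamma_k/700\ge\min\{2\gamma,1/1400\}$.
\end{proof}

The second lemma collects the two properties of the populations that the algorithm needs. We set $\ell=5000$.
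\begin{lemma}\label{lem:sample}
Let $t\ge0$ and let $C$ be a row or column class. Let $G_t$ be the averaging operator of the corresponding partition.
\begin{enumerate}
\item[(i)] For every $f:P_t(C)\to[-1,1]$ with mean $\bar f$ and every integer $a\ge1$, we have $\E_{\mu_t^C}|G_t^{\ell a}f-\bar f|\le32^{-a}$.
\item[(ii)] If $0\le s\le t$ and $\omega\sim\mu_t^C$, then the density of $\omega_s$ with respect to $\mu_s^C$ lies between $(1+1/Q)^{-(t-s)}$ and $(1+1/Q)^{t-s}$. The same holds for $\mu_t$ and $\mu_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be the cyclic shift of a class of $E$. By the Cauchy--Schwarz inequality, any two values of a function $f$ on that class differ by at most $\sqrt{|E|}\,\|f-f\circ\tau\|$. Hence $\|f-\bar f\|^2\le|E|^2\|f-f\circ\tau\|^2$, and the initial mixers have spectral gap $1/(32|E|^2)$. By Lemma~\ref{lem:gap} and the choice of $W$, all mixers at times $t\ge0$ have spectral gap $1/1400$. Since $(1-1/1400)^\ell\le1/32$ and $f$ has variance at most $1$, the root mean square of $G_t^{\ell a}f-\bar f$ is at most $32^{-a}$. This proves (i).

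For (ii), observe that every particle of $P_s$ has between $|H|^{t-s}$ and $((1+1/Q)|H|)^{t-s}$ descendants in $P_t$.
\end{proof}

\section{Branching Multiplicative Weights}\label{sec:algorithm}
In this section we choose the sets $S_t$ so that the population follows the multiplicative weights method. We then show that the resulting process can be evaluated with $O(\log Q)$ bits per round.

\subsection{Algorithmic procedure}
In the ideal method, each column plays a best response to the current weights, and the weight of each row grows with its violation. Both steps require an average over a class. An exact average keeps a long counter on the stack. A short walk is cheaper, but it gives wrong answers on a small fraction of a column, and that fraction may contain every particle of a light row.

We correct these errors by feedback. Let $f_s:P_s\to[-1,1]$ be a sequence of signals, and let $G_s$ be the averaging operators of one of the two partitions. The \emph{tracker} of $(f_s)$ is the sequence $z_t:P_t\to\{-2,2\}$ defined by
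\begin{equation}\label{eq:track}
z_t(\omega)=2\sgn\Bigg(\sum_{s=0}^{t}\big(G_s^{\ell(t-s+1)}f_s\big)(\omega_s)-\sum_{s=0}^{t-1}z_s(\omega_s)\Bigg).
\end{equation}
The first sum estimates the cumulative class average of the signals, and the second is what the ancestors of $\omega$ have already played. Round $s$ is re-estimated at time $t$ by walks whose length is proportional to its age. Old errors therefore disappear. The longer walks are affordable because they are taken in an earlier population, which needs less recursion.

Algorithm~\ref{alg:main} uses one tracker for the columns and one for the rows. It serves as a definition, and none of its sets or functions is ever stored.

\begin{algorithm}[ht]
\caption{\textsc{Branching Multiplicative Weights}$(A,b,Q)$}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} a game in edge form with parameter $Q=4^q$. Set $T=Q^2\lceil\log_2m\rceil$.
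\STATE \textbf{Initialization:} let $P_0$ and its two mixers be as in Section~\ref{sec:branching}.
\FOR{$t=0,\dots,T-1$}
\STATE Propose a response: $\phi_t(\omega)=-\sgn\big(((G_t^\col)^{\ell q}\sigma)(\omega)\big)$ for $\omega\in P_t$.
\STATE Let $\xi_t$ be the tracker of $\phi_0,\dots,\phi_t$ for the column partition.
\STATE Compute the gain: $g_t(\omega)=\frac13\big(\sigma(\omega)\xi_t(\omega)-b_{i(\omega)}\big)\in[-1,1]$.
\STATE Let $\zeta_t$ be the tracker of $g_0,\dots,g_t$ for the row partition.
\STATE Branch with $S_t=\{\omega\in P_t:\zeta_t(\omega)=2\}$ to obtain $P_{t+1}$ and its mixers.
\STATE Let $x_j^t$ be the mean of $\phi_t$ over the particles of column $j$, or $0$ if there are none.
\STATE Let $y_i^t$ be the fraction of $P_t$ that lies in row $i$.
\ENDFOR
\STATE \textbf{Output:} $\widehat x=\frac1T\sum_{t<T}x^t$, and the first $\widehat y\in\{y^0,\dots,y^{T-1}\}$ that maximizes $\psi$.
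\end{algorithmic}
\end{algorithm}

\subsection{Technical lemmas}
Let $z$ be the tracker of $f$, and let $\bar f_s(C)$ be the mean of $f_s$ on $P_s(C)$. The \emph{discrepancy} of $\omega\in P_t(C)$ is
\[
\delta_t(\omega)=\sum_{s=0}^{t-1}\big(z_s(\omega_s)-\bar f_s(C)\big).
\]
We write $\delta_t^\col$ for the discrepancy of $\xi$ and $\delta_t^\row$ for that of $\zeta$. The value of $\delta_{t+1}$ depends only on the parent, so we may also regard it as a function on $P_t$. The next lemma gives an exponential moment bound that holds in every class and does not grow with time.

\begin{lemma}\label{lem:track}
For either tracker, every class $C$ of its partition and every $0\le t\le T$, we have
\[
\E_{\mu_t^C}\,e^{|\delta_t|}\le30 .
\]
Consequently, $\E_{\mu_t}e^{|\delta_t|}\le30$ and $\E_{\mu_t}|\delta_t|\le4$.
\end{lemma}
\begin{proof}
First, we bound the estimation error at a time $t<T$. For $1\le a\le t+1$, let $s=t+1-a$ and $r_a(\omega)=(G_s^{\ell a}f_s)(\omega_s)-\bar f_s(C)$. Set $R_t=\sum_ar_a$. We have $|r_a|\le2$. Since $Q\ge4$, both parts of Lemma~\ref{lem:sample} together give $\E_{\mu_t^C}|r_a|\le(5/4)^a32^{-a}$. Expanding a product telescopically and using $e^u-1\le e^2u$ on $[0,2]$, we find
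\[
e^{|R_t|}\le\prod_ae^{|r_a|}=1+\sum_a\big(e^{|r_a|}-1\big)\prod_{a'<a}e^{|r_{a'}|}\le1+\sum_ae^{2a}|r_a| .
\]
Therefore
\begin{equation}\label{eq:error}
\E_{\mu_t^C}\,e^{|R_t|}\le1+\sum_{a\ge1}\Big(\frac{5e^2}{128}\Big)^a\le\frac32 .
\end{equation}

Next, we derive a recursion for the discrepancy. Let $v=\delta_t-\bar f_t(C)$, so that $|v|\le|\delta_t|+1$. By Eq.~\eqref{eq:track}, we have $z_t=2\sgn(R_t-v)$ and $\delta_{t+1}=v+z_t$. If $|v|>|R_t|$, then $z_t$ has the sign opposite to $v$, and
\[
|\delta_{t+1}|=\big||v|-2\big|\le\max\{|\delta_t|-1,\,2\}.
\]
Otherwise $|\delta_{t+1}|\le|R_t|+2$. In both cases,
\[
e^{|\delta_{t+1}|}\le e^{-1}e^{|\delta_t|}+e^2e^{|R_t|}.
\]

Finally, let $M_t=\E_{\mu_t^C}e^{|\delta_t|}$. Lemma~\ref{lem:sample}(ii) and Eq.~\eqref{eq:error} imply
\[
M_{t+1}\le\frac54\Big(\frac{M_t}{e}+\frac{3e^2}{2}\Big)\le\frac{M_t}{2}+14 .
\]
Since $M_0=1$, induction gives $M_t\le30$. The last two claims follow by averaging over the classes and applying Jensen's inequality.
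\end{proof}

We now compare the population with an exact multiplicative weights distribution. Let $\eta=\frac14\ln(1+1/Q)$, which satisfies $\frac1{5Q}\le\eta\le\frac1{4Q}$. Let $\bar g_s(i)$ be the mean of $g_s$ over the particles of row $i$, and define
\[
V_t(i)=\sum_{s<t}\bar g_s(i),\qquad p_i^t=\frac{e^{\eta V_t(i)}}{\sum_{i'}e^{\eta V_t(i')}} .
\]
Let $\nu_t^i$ be the law of the particle obtained by choosing a uniform particle of row $i$ in $P_0$ and then passing $t$ times to a uniformly random child. Under $\nu_t^i$, the edge is exactly uniform among the $d$ edges of row $i$, and the ancestor $\omega_s$ has law $\nu_s^i$. We write $\mu_t^i$ for the uniform distribution on the particles of row $i$ in $P_t$.

\begin{lemma}\label{lem:compare}
For all $0\le t\le T$ and $i\in[m]$, we have
\[
\|\nu_t^i-\mu_t^i\|_1\le\frac{15}{Q},\qquad\Big\|\sum_{i'}p_{i'}^t\nu_t^{i'}-\mu_t\Big\|_1\le\frac{15}{Q}.
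\]
\end{lemma}
\begin{proof}
A particle $\omega\in P_s$ has exactly $|H|e^{\eta(\zeta_s(\omega)+2)}$ children. For $\omega\in P_t$ in row $i$, it follows that
\begin{equation}\label{eq:nu}
\nu_t^i(\omega)=\frac{m}{|P_0||H|^t}\exp\Big(-\eta\sum_{s<t}\big(\zeta_s(\omega_s)+2\big)\Big)=K_t\,e^{-\eta V_t(i)}\,e^{-\eta\delta_t^\row(\omega)},
\end{equation}
where $K_t$ depends on neither $i$ nor $\omega$. In both comparisons, the first distribution $\nu$ thus has density $w/\E_\mu w$ with respect to the second distribution $\mu$, where $w=e^{-\eta\delta_t^\row}$. Hence
\[
\|\nu-\mu\|_1\le\E_\mu\Big|\frac{w}{\E_\mu w}-w\Big|+\E_\mu|w-1|=|1-\E_\mu w|+\E_\mu|w-1|\le2\,\E_\mu|w-1| .
\]
By convexity, $|w-1|\le e^{\eta|\delta_t^\row|}-1\le\eta(e^{|\delta_t^\row|}-1)$. Lemma~\ref{lem:track} now gives $\|\nu-\mu\|_1\le58\eta\le15/Q$.
\end{proof}

\subsection{Complexity analysis---bounding the duality gap}
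We bound the cumulative gains from both sides. The lower bound holds for every row, including the rows that make up a negligible part of the population.

\begin{lemma}\label{lem:lower}
For every $i\in[m]$, we have
\[
3V_T(i)\ge T(A\widehat x-b)_i-\frac{46T}{Q}-\ln(30m).
\]
\end{lemma}
\begin{proof}
Since $|g_t|\le1$, Lemma~\ref{lem:compare} gives $\bar g_t(i)\ge\E_{\nu_t^i}g_t-15/Q$. Summing over $t$ yields
\[
3V_T(i)\ge\E_{\omega\sim\nu_T^i}\Big[\sigma(\omega)\sum_{t<T}\xi_t(\omega_t)\Big]-Tb_i-\frac{45T}{Q}.
\]
By the definition of the discrepancy, $\sum_{t<T}\xi_t(\omega_t)=T\widehat x_{j(\omega)}+\delta_T^\col(\omega)$. The edge of $\omega$ is uniform in row $i$, so Eq.~\eqref{eq:edge} gives $\E_{\nu_T^i}[\sigma(\omega)\widehat x_{j(\omega)}]=(A\widehat x)_i$.

It remains to bound the discrepancy under $\nu_T^i$. Eq.~\eqref{eq:nu} gives $\nu_T^i(\omega)\le m/(|P_0||H|^T)$, while $|P_T|\le|P_0||H|^Te^{T/Q}$. Therefore $\nu_T^i\le me^{T/Q}\mu_T$ pointwise. By Jensen's inequality and Lemma~\ref{lem:track},
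\[
\E_{\nu_T^i}|\delta_T^\col|\le\ln\E_{\nu_T^i}e^{|\delta_T^\col|}\le\ln(30m)+\frac TQ .
\]
Substituting these estimates proves the lemma.
\end{proof}

The upper bound says that, on average over the population, the columns play nearly best responses.
\begin{lemma}\label{lem:upper}
We have
\[
3\sum_{t<T}\E_{\mu_t}g_t\le\sum_{t<T}\psi(y^t)+\frac{21T}{Q}+4 .
\]
\end{lemma}
\begin{proof}
On $P_t$ we have $\xi_t(\omega)=x^t_{j(\omega)}+\delta_{t+1}^\col(\omega)-\delta_t^\col(\omega)$. Thus
\begin{equation}\label{eq:split}
3\,\E_{\mu_t}g_t=\E_{\mu_t}\big[\sigma(\omega)x^t_{j(\omega)}\big]-b^\top y^t+\E_{\mu_t}\big[\sigma(\delta_{t+1}^\col-\delta_t^\col)\big].
\end{equation}

We start with the first term. Let $\bar\sigma(\omega)$ be the mean of $\sigma$ over the column class of $\omega$, and let $\widetilde\sigma=(G_t^\col)^{\ell q}\sigma$. Since $x^t_j$ is the mean of $\phi_t$ over column $j$, the first term equals $\E_{\mu_t}[\bar\sigma\phi_t]$. Pointwise, we have
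\[
\bar\sigma\phi_t=-\bar\sigma\sgn(\widetilde\sigma)\le-|\bar\sigma|+2|\widetilde\sigma-\bar\sigma|,
\]
and Lemma~\ref{lem:sample}(i) gives $\E_{\mu_t}|\widetilde\sigma-\bar\sigma|\le32^{-q}\le1/Q$. Let $\chi_j$ be the indicator of column $j$, so that $\E_{\mu_t}|\bar\sigma|=\sum_j|\E_{\mu_t}[\sigma\chi_j]|$. By Lemma~\ref{lem:compare}, the distribution $\mu_t=\sum_iy_i^t\mu_t^i$ is within $15/Q$ of $\mu'=\sum_iy_i^t\nu_t^i$. Moreover, $\E_{\mu'}[\sigma\chi_j]=(A^\top y^t)_j$ by Eq.~\eqref{eq:edge}. It follows that
\begin{equation}\label{eq:first}
\E_{\mu_t}\big[\sigma(\omega)x^t_{j(\omega)}\big]\le-\|A^\top y^t\|_1+\frac{17}{Q}.
\end{equation}

We turn to the last term of Eq.~\eqref{eq:split}. Let $\mu''$ be the law of the parent of a particle drawn from $\mu_{t+1}$. Lemma~\ref{lem:sample}(ii) gives $|\mu_t-\mu''|\le\mu''/Q$ pointwise. Together with Lemma~\ref{lem:track}, this implies
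\[
\E_{\mu_t}[\sigma\delta_{t+1}^\col]\le\E_{\mu_{t+1}}[\sigma\delta_{t+1}^\col]+\frac1Q\,\E_{\mu_{t+1}}|\delta_{t+1}^\col|\le\E_{\mu_{t+1}}[\sigma\delta_{t+1}^\col]+\frac4Q .
\]
The sum over $t$ now telescopes. Since $\delta_0^\col=0$, we obtain
\begin{equation}\label{eq:last}
\sum_{t<T}\E_{\mu_t}\big[\sigma(\delta_{t+1}^\col-\delta_t^\col)\big]\le\E_{\mu_T}[\sigma\delta_T^\col]+\frac{4T}{Q}\le4+\frac{4T}{Q}.
\end{equation}
Eqs.~\eqref{eq:split}, \eqref{eq:first} and~\eqref{eq:last} give the claim.
\end{proof}

The usual regret bound for multiplicative weights connects the two lemmas.
\begin{theorem}\label{thm:gap}
The output of Algorithm~\ref{alg:main} satisfies $\gap(\widehat x,\widehat y)\le126/Q$.
\end{theorem}
\begin{proof}
Let $Z_t=\sum_ie^{\eta V_t(i)}$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ gives $\ln Z_{t+1}\le\ln Z_t+\eta\sum_ip_i^t\bar g_t(i)+\eta^2$. We apply the second bound of Lemma~\ref{lem:compare} to the function $\omega\mapsto\bar g_t(i(\omega))$, whose mean under $\mu_t$ equals that of $g_t$. This shows that $\sum_ip_i^t\bar g_t(i)\le\E_{\mu_t}g_t+15/Q$. Since $Z_0=m$ and $\ln Z_T\ge\eta V_T(i)$, every row satisfies
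\[
V_T(i)\le\sum_{t<T}\E_{\mu_t}g_t+\frac{15T}{Q}+\eta T+\frac{\ln m}{\eta}.
\]
Multiply by $3$, and use $3\eta\le1/Q$ and $3/\eta\le15Q$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} then yield
\[
(A\widehat x-b)_i\le\frac1T\sum_{t<T}\psi(y^t)+\frac{113}{Q}+\frac{4+\ln(30m)+15Q\ln m}{T}.
\]
The average on the right is at most $\psi(\widehat y)$. The last term is at most $13/Q$, because $T=Q^2\lceil\log_2m\rceil$, $Q\ge4$ and $m\ge2$.
\end{proof}

\subsection{Complexity analysis---bounding the work space}
It remains to evaluate Algorithm~\ref{alg:main} without storing its populations. The point of the next lemma is that a call which reaches $a$ rounds into the past leaves only $O(a+\log Q)$ bits on the stack.

\begin{lemma}\label{lem:space}
Given $0\le t<T$ and $\omega\in P_t$, the values $\phi_t(\omega)$, $\xi_t(\omega)$ and $\zeta_t(\omega)$ can be computed in space $O((T+W)\log Q+\log N)$.
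\end{lemma}
\begin{proof}
We use one global register, which holds an edge followed by $T+W$ digits of $O(\log Q)$ bits each. Its \emph{level-$t$ prefix} consists of the edge and the first $t+W$ digits. There are four procedures at level $t$. Each of them assumes that the level-$t$ prefix is a particle of $P_t$, and none of them reads or changes the later digits.
\begin{itemize}
\item $\textsc{Move}_t$ takes a partition and a label $a\in[D]$, and applies the corresponding permutation $\tau_a$ to the prefix. It has rank $4t$.
\item The procedures for $\phi_t$, $\xi_t$ and $\zeta_t$ return their value and restore the prefix. They exist for $t\ge0$ and have ranks $4t+1$, $4t+2$ and $4t+3$.
\end{itemize}
Every call will go to a procedure of smaller rank, so correctness follows by induction on the rank. The \emph{frame} of a procedure is the local data that it keeps during a call. Computations that make no calls share a scratch area of $O(\log(NQ))$ bits. These include reading $\sigma$ and $b$ at the current edge.

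First, we describe the moves. $\textsc{Move}_{-W}$ finds the next or previous edge of a class by scanning $E$, and it makes no calls. Now consider $\textsc{Move}_{t+1}$, and let $(h,c)$ be the last digit of its prefix. The permutations of Eq.~\eqref{eq:mgg} only require arithmetic on this digit. For $\pi$, we call $\zeta_t$ if $t\ge0$, and we exchange $c=0$ and $c=1$ if the answer is $2$. For $\rho$ with $c\ne0$, we call $\textsc{Move}_t$ with the labels $h_1,\dots,h_k$, and then overwrite $h$ by $(h_k^*,\dots,h_1^*)$. In all cases the frame has $O(1)$ bits.

Second, we evaluate an expression $(G_s^Lf)(\omega_s)$, where $f$ is one of $\sigma$, $\phi_s$ and $g_s$. We enumerate all $h\in[D]^L$. For each $h$, we call $\textsc{Move}_s$ with the labels $h_1,\dots,h_L$, evaluate $f$, add its value to an accumulator, and return by calling $\textsc{Move}_s$ with $h_L^*,\dots,h_1^*$. An evaluation of $g_s$ consists of one call to $\xi_s$ and a look at the current edge. While the level-$s$ prefix is displaced, the longer prefixes may fail to be particles. This causes no harm, since no procedure above level $s$ is called until the prefix is restored. All values of $f$ lie in $[-1,1]$ and are multiples of $1/(3Q)$, so the loop keeps $O(L+\log Q)$ bits. With $L=\ell q$, it computes $\phi_t$ using a frame of $O(\log Q)$ bits.

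Third, we evaluate the trackers $\xi_t$ and $\zeta_t$. We add up the terms of Eq.~\eqref{eq:track} in the order $s=t,t-1,\dots,0$. Consider the stage that handles the terms with index $s$, and let $a=t-s+1$. The partial sum is a multiple of $1/(3QD^{\ell a})$ and has absolute value at most $3a$. Together with $a$ and the loop above, it occupies $O(a+\log Q)$ bits. All calls in this stage go to level $s$.
\begin{itemize}
\item If $a=1$, then $\xi_t$ calls only $\textsc{Move}_t$ and $\phi_t$, and $\zeta_t$ calls only $\textsc{Move}_t$ and $\xi_t$. The rank drops by at least $1$.
\item If $a\ge2$, the tracker may also call its own procedure at level $s$. The rank drops by at least $4(a-1)\ge a$.
\end{itemize}

Finally, we add up the frames. We have shown that a call which lowers the rank by $r\ge1$ leaves a frame of $O(r\log Q)$ bits. Frames do not store their levels. One global variable holds the current level, and it is updated at each call and return by the offset recorded in the frame. Delimiting the frames costs a constant factor. All ranks lie between $-4W$ and $4T$, so the stack never exceeds $O((T+W)\log Q)$ bits. The register, the level variable and the scratch area also fit within the claimed bound.
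\end{proof}

We can now prove the main result, which applies to the original data $(A,b)$.
\begin{theorem}\label{thm:main}
There is a deterministic algorithm with the following guarantee. Given $\eps\in(0,1/2]$ and a game~\eqref{eq:game} of length $N$ with $\sum_j|A_{ij}|\le1$ and $|b_i|\le1$ for all $i$, it outputs an $\eps$-approximate saddle point using
\[
O\Big(\frac{\log(1/\eps)}{\eps^2}\,\log N\Big)
\]
bits of work space. In particular, for every fixed $\eps$ it runs in logarithmic space.
\end{theorem}
\begin{proof}
Let $Q$ be the least power of four that is at least $140/\eps$, and apply Algorithm~\ref{alg:main} to $(\widetilde A,\widetilde b)$. We have $T=O(Q^2\log N)$ and $W=O(\log(NQ))$. The bound in Lemma~\ref{lem:space} is therefore $O(\Sigma)$, where $\Sigma=Q^2\log Q\log N$.

To enumerate $P_t$, we run through all strings that consist of an edge and $t+W$ digits from $H\cup H^+$. We test membership digit by digit from left to right. An extra digit following the level-$s$ prefix is legal exactly when $s\ge0$ and $\zeta_s$ equals $2$ on that prefix. With counters of $O(\Sigma)$ bits, we can thus compute any requested coordinate of $x^t$ or $y^t$ exactly, as a fraction.

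The number $dQ|P_t|\,\psi(y^t)$, with $\psi$ formed from $(\widetilde A,\widetilde b)$, is an integer of $O(\Sigma)$ bits. It is computed by nested loops over the columns and rows, with a constant number of such counters. We can therefore find the index of $\widehat y$ and print its coordinates. For $\widehat x$, we round each $x_j^t$ toward zero to a multiple of $1/Q$ before averaging over $t$, which keeps the denominators small. This increases the gap by at most $1/Q$.

By Theorem~\ref{thm:gap} and Lemma~\ref{lem:discretize}, the printed pair has gap at most $(126+1+4)/Q\le\eps$ in the original game.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} improves on the recomputation bound $\eps^{-1}\log m\log N$ whenever $\eps^{-1}\log(1/\eps)=o(\log m)$. For smaller $\eps$, recomputing an accelerated method remains at least as good.
\end{remark}

\begin{remark}
The algorithm reads only the signs and the leading $O(\log(n/\eps))$ digits of the entries, so it also applies to implicitly given games. If $m,n\le2^s$ and these digits are computable in space $O(s)$, then the value can be approximated to any fixed accuracy in space $O(s)$. Recomputation gives $O(s^2)$.
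\end{remark}

\section{Applications}\label{sec:applications}
Throughout this section the accuracy $\eps>0$ and the width $\kappa\ge1$ are fixed. We use two standard facts: logarithmic-space maps are closed under composition, and iterated addition, iterated multiplication and division of integers are computable in logarithmic space \citep{CDL01,HAB02}. We may assume that $\kappa$ is a power of two.

\subsection{Linear programming and regression}
\begin{corollary}\label{cor:lp}
The following tasks can be performed in deterministic logarithmic space.
\begin{enumerate}
\item[(i)] Suppose that $c$ and the rows of $A$ have $\ell_1$-norm at most $\kappa$, and that $\|b\|_\infty\le\kappa$. Let $\mathrm{OPT}=\min\{c^\top x:Ax\le b,\ x\in[-1,1]^n\}$, with $\mathrm{OPT}=+\infty$ if the program is infeasible. Either correctly report infeasibility, or find $x\in[-1,1]^n$ with $Ax\le b+\eps\one$ and $c^\top x\le\mathrm{OPT}+\eps$.
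\item[(ii)] For $A$ and $b$ as in (i), minimize $\|Ax-b\|_\infty$ over $[-1,1]^n$ to additive error $\eps$.
\item[(iii)] Suppose that $r$ and the columns of $B$ have $\ell_1$-norm at most $\kappa$, and that $\|c\|_\infty\le\kappa$. Minimize $c^\top y+\|By-r\|_1$ over $\Delta^m$ to additive error $\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
After rescaling the data and $\eps$, we may take $\kappa=1$. For (i), fix a power of two $\beta\le\min\{\eps,1\}/2$. For each multiple $\theta$ of $\beta$ in $[-1,1]$, append the constraint $c^\top x\le\theta$ and compute a $\beta$-approximate saddle point $(x,y)$. If $\psi(y)>0$, the enlarged system is infeasible. Otherwise $x$ violates each of its constraints by at most $\beta$. We return $x$ for the least $\theta$ of the second kind. If the program is feasible, such a $\theta$ exists and satisfies $\theta\le\mathrm{OPT}+\beta$. If there is no such $\theta$, we report infeasibility.

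For (ii), apply Theorem~\ref{thm:main} to the rows of $(A,b)$ together with their negatives. For (iii), take $A=\frac12(B-r\one^\top)^\top$ and $b=c/2$. Then $\psi(y)=-\frac12(c^\top y+\|By-r\|_1)$ on $\Delta^m$, and the dual part of an $(\eps/2)$-approximate saddle point is the required solution.
\end{proof}
After an affine change of variables, part (i) covers mixed packing and covering programs over $[0,1]^n$ with bounded row sums.

\subsection{Optimal transport and barycenters}
For $r,p\in\Delta^n$ and a cost matrix $C\in[0,1]^{n\times n}$, let $\mathrm{OT}_C(r,p)$ be the minimum of $\langle C,X\rangle$ over the nonnegative matrices with $X\one=r$ and $X^\top\one=p$. We use the rounding procedure of \citet[Algorithm~2 and Lemma~7]{AWR17}. It takes a nonnegative matrix $X$ and applies one row scaling, one column scaling and one rank-one correction. The result is a nonnegative matrix $\widehat X$ with marginals $r$ and $p$ such that, in the entrywise $\ell_1$-norm,
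\begin{equation}\label{eq:round}
\|\widehat X-X\|_1\le2\big(\|X\one-r\|_1+\|X^\top\one-p\|_1\big).
\end{equation}
By the facts above, this procedure runs in logarithmic space. The penalized formulations in the next proof follow \citet{JST19} and \citet{DT21}.

\begin{corollary}
The following can be computed in deterministic logarithmic space.
\begin{enumerate}
\item[(i)] A transport plan with exact marginals $r$ and $p$ and cost at most $\mathrm{OT}_C(r,p)+\eps$.
\item[(ii)] Given $r^1,\dots,r^K\in\Delta^n$, costs $C^1,\dots,C^K\in[0,1]^{n\times n}$ and positive weights $w\in\Delta^K$, a distribution $p\in\Delta^n$ that minimizes $\sum_sw_s\mathrm{OT}_{C^s}(r^s,p)$ to additive error $\eps$. The number $K$ is part of the input.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), we use Corollary~\ref{cor:lp}(iii) to minimize $\langle C,X\rangle+2\|X\one-r\|_1+2\|X^\top\one-p\|_1$ over $\Delta^{n^2}$. The minimum is at most $\mathrm{OT}_C(r,p)$. By Eq.~\eqref{eq:round}, the rounded plan costs no more than the penalized objective.

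For (ii), let $Y=(Y^1,\dots,Y^K)$ range over $\Delta^{Kn^2}$, and set $p(Y)=\sum_s(Y^s)^\top\one\in\Delta^n$. We minimize
\[
F(Y)=\sum_s\Big(\langle C^s,Y^s\rangle+2\|Y^s\one-w_sr^s\|_1+2\|(Y^s)^\top\one-w_sp(Y)\|_1\Big).
\]
Inside the penalties, the coefficients of each variable have total absolute value at most $6$, and the constants have total absolute value $2$. Thus Corollary~\ref{cor:lp}(iii) applies. If $X^1,\dots,X^K$ are optimal plans to an optimal barycenter, then $F$ equals the optimal value at $Y^s=w_sX^s$. Conversely, for any $Y$, applying Eq.~\eqref{eq:round} to each $Y^s/w_s$ shows that $\sum_sw_s\mathrm{OT}_{C^s}(r^s,p(Y))\le F(Y)$. We output $p(Y)$ for an $\eps$-minimizer $Y$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that box-simplex games, and hence linear programs of bounded width, can be solved to any fixed additive accuracy in deterministic logarithmic space. The proof runs multiplicative weights on a branching population, where a round costs $O(\log(1/\eps))$ bits instead of $O(\log N)$. Expanders on the rows and columns provide local samples, and feedback over past rounds makes those samples reliable enough for every constraint.

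Several questions remain. First, area convexity needs only $O(\eps^{-1}\log m)$ rounds, and simulating it in the same way might lower our factor $\eps^{-2}$ to $\eps^{-1}$. Second, our space bound grows polynomially with the width, whereas parallel algorithms for packing and covering programs are independent of it. It would be useful to know how much of this dependence is necessary for those programs in space $O(\log N)$. Third, the degree of our polynomial running time grows as $\eps$ shrinks. We do not know whether logarithmic space is compatible with a running time whose degree is independent of the accuracy.

\end{document}
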